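# A Short Proof of Global $C^1$ Regularity of the Value Function in Optimal Stopping Problems

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of De Angelis and Peskir that the value function of an optimal stopping problem is continuously differentiable at probabilistically regular boundary points. The proof never differentiates the value function. A single inequality between two starting points shows that the local Lipschitz constant of the value minus the gain vanishes at such a point. This gives strict differentiability there without any interior regularity. The same inequality handles space and time derivatives on finite and infinite horizons. In the American put problem it gives both derivatives at once, without local time.

## 1. Introduction

A basic question in optimal stopping is whether the gradient of the value function $V$ joins that of the gain function $G$ continuously at the optimal stopping boundary. Analytic answers come from variational inequalities and rely on smoothing properties of the underlying equation (see [7], and [2] for recent results in infinite dimensions). The classical probabilistic argument uses the optimal stopping time of one starting point at a neighbouring one, and gives smooth fit in a fixed direction (see [1] and [10, Section 9]). De Angelis and Peskir [4] developed this argument into a general theorem: for a Markov process with a continuously differentiable flow, probabilistic regularity of a boundary point implies that $V$ is continuously differentiable there [4, Theorem 8].

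In this paper we prove that theorem by estimating a different quantity. The proof in [4] starts from the derivatives of $V$ in the continuation set. It approximates their lower and upper limits by specially chosen forward and backward difference quotients, and estimates each with and without discounting. We show directly that $W=V-G$ satisfies
$$\frac{W(x)-W(y)}{|x-y|}\to0\quad\text{as } x,y\to z \tag{1.1}$$
at a regular boundary point $z$. The quotient changes sign when $x$ and $y$ are interchanged, so an upper bound is enough. The optimal stopping time for $x$ supplies one.

Section 2 fixes the setting, and Section 3 shows that optimal stopping times are small near $z$. Section 4 proves the main theorem (Theorem 3). Its whole proof consists of Lemma 1, Lemma 2 and one use of the product rule. The rest of the paper applies the same two lemmas to the other results of [4]. Theorems 4, 5 and 6 correspond to Theorems 10, 13 and 15 there, and Example 7 replaces Examples 12 and 17. When the discount rate depends on time, Theorem 6 has one integrability condition not listed in [4]. Remark 8 shows that the statement is false without it.

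Working with (1.1) has three advantages. No regularity of $V$ has to be known in advance. Differentiability at $z$ and convergence of the gradient to $\nabla G(z)$ come out together. Finally, the argument applies to any parametrisation of the reward, so a varying horizon needs no new method. For the American put this removes the Itô–Tanaka formula, the local time estimate and the lifting step of [4].

The ingredients have clear precedents. Lemma 1 merges the two semicontinuity arguments of [4, Section 3], which are traced there to Dynkin [6]. Exchanging optimal stopping times between two points is the usual way to prove that $V$ is Lipschitz; see [5], where a formula for the gradient is also obtained. Lemma 2 is an envelope theorem in the tradition of Danskin [3] and of Milgrom and Segal [9], who also treat optimal stopping. The Brownian scaling in Example 7 was used in [8] to prove Lipschitz continuity in time. No result from these papers is assumed below.

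## 2. Problem formulation

In this section we recall the setting of [4] and explain why (1.1) suffices.

1\. *Optimal stopping problem.* Let $X$ be a standard Markov process in $\mathbb R^d$, realised as a stochastic flow. Thus $X^x=(X^x_s)_{s\ge0}$ is a copy of $X$ started at $x$, and all these copies are strong Markov for one right-continuous filtration on one probability space. Let $G$, $H$ and $\lambda\ge0$ be continuous, put $\Lambda^x_s=\int_0^s\lambda(X^x_u)\,du$, and consider
$$V(x)=\sup_\tau\mathsf E\Big[e^{-\Lambda^x_\tau}G(X^x_\tau)+\int_0^\tau e^{-\Lambda^x_u}H(X^x_u)\,du\Big] \tag{2.1}$$
over finite stopping times of this filtration. Then $W:=V-G$ satisfies $W(x)=\sup_\tau\mathsf ER^x_\tau$, where
$$R^x_s=e^{-\Lambda^x_s}G(X^x_s)-G(x)+\int_0^se^{-\Lambda^x_u}H(X^x_u)\,du. \tag{2.2}$$
Set $C=\{W>0\}$, $D=\{W=0\}$ and $\tau_x=\inf\{s\ge0\mid X^x_s\in D\}$. As in [4], the problem is assumed throughout to be *well posed*: $V$ is finite, $D$ is Borel, and $\tau_x$ is optimal for every $x$.

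In the *time-space* case points are written $(t,x)\in\mathbb R_+\times\mathbb R^{d-1}$, and $X^{t,x}_s=(t+s,Y^x_s)$ for a flow $Y$ in $\mathbb R^{d-1}$. A *finite horizon* $T$ restricts $t$ to $[0,T]$ and running times to $[0,T-t]$. Balls $b(z,r)$ and the interior $D^\circ$ are taken relative to the state space.

2\. *Boundary point regularity.* Put $\sigma^x_U=\inf\{s>0\mid X^x_s\in U\}$, with $\inf\emptyset=\infty$. A point $z$ is *(probabilistically) regular* for $U$ if $\sigma^z_U=0$ almost surely. On a finite horizon its time coordinate must then be less than $T$.

The process is *strong Feller* if $x\mapsto\mathsf EF(X^x_s)$ is continuous for all $s>0$ and all bounded measurable $F$. Universally measurable $F$ may be allowed here, since along any sequence of starting points $F$ can be replaced by one Borel version.

3\. *Stochastic flow regularity.* The flow is *continuous*, or *continuously differentiable*, if outside one null set $x\mapsto X^x_s$ has this property for every $s$. In the second case the paths $s\mapsto\partial_iX^{j,x}_s$ are taken to be right-continuous with left limits, as in [4]. At a boundary point $z$ we use the almost sure initial conditions
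$$\partial_iX^{j,x}_s\to\delta_{i,j}\quad\text{as }(s,x)\to(0,z), \tag{2.3}$$
$$X^x_s\to z\quad\text{as }(s,x)\to(0,z). \tag{2.4}$$

Condition (2.3) appears in [4] as $\partial_iX^{j,z}_{0+}=\delta_{i,j}$. We read it as a limit in both variables because that is how it is applied in [4, (4.11)], at times $\tau_n\to0$ and points $\xi_n\to z$. With $x$ frozen at $z$ it would only repeat the standing assumption of right-continuity.

Condition (2.4) follows from (2.3), since $X^z_s\to z$ and $|X^x_s-X^z_s|\le2|x-z|$ near $(0,z)$. It needs separate mention only in Theorem 5, whose counterpart in [4] relies on it through the same step.

4\. *Difference quotients.* For $x\ne y$ write
$$\Delta f=\frac{f(x)-f(y)}{|x-y|}.$$
For processes $\Delta$ acts on the starting point with the time held fixed. For example, $\Delta R_{\tau_x}=(R^x_{\tau_x}-R^y_{\tau_x})/|x-y|$. Given a linear subspace $L$ of $\mathbb R^d$, call $W$ *flat at $z$ along $L$* if $\Delta W\to0$ as $x,y\to z$ with $0\neq x-y\in L$. For $L=\mathbb R^d$ this is (1.1).

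Suppose that $W$ is flat at $z$ along $L$, that $G$ is $C^1$, and that $v\in L$ is a unit vector. Taking $y=z$ gives $\partial_vW(z)=0$. A bound $|\Delta W|\le\varepsilon$ near $z$ gives $|\partial_vW|\le\varepsilon$ wherever this derivative exists near $z$. Hence
$$\partial_vV(z)=\partial_vG(z)=\lim_{x\to z}\partial_vV(x), \tag{2.5}$$
where the limit is over all $x$ at which $\partial_vV$ exists.

The theorems of [4] also assume that
$$V\text{ is continuous, and is continuously differentiable on }C. \tag{2.6}$$
Then $V$ is $C^1$ on the open set $C\cup D^\circ$, whose complement is $\partial C$. So under (2.6), flatness at every point of $\partial C$ implies that $\partial_vV$ exists and is continuous everywhere. In each theorem below it therefore suffices to prove flatness.

## 3. Green regularity

In this section we show that the optimal stopping time vanishes as the starting point approaches a regular point. This property is called Green regularity in [4].

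**Lemma 1.** *Suppose that either*

*(a) $X$ is strong Feller and $z$ is regular for $D$, or*

*(b) the flow is continuous and $z$ is regular for $D^\circ$.*

*Then $\tau_x\to0$ in probability as $x\to z$.*

**Proof.** Let $U=D$ in case (a) and $U=D^\circ$ in case (b). For small $0<\delta<\varepsilon$ put
$$p_\delta(x)=\mathsf P\big(X^x_s\in U\text{ for some }s\in(\delta,\varepsilon)\big).$$
In case (a) the Markov property gives $p_\delta(x)=\mathsf EF(X^x_\delta)$ with $F(y)=\mathsf P(\sigma^y_U<\varepsilon-\delta)$, so $p_\delta$ is continuous. In case (b) the set of $x$ for which the event occurs is almost surely a union of open sets, so $p_\delta$ is lower semicontinuous by Fatou's lemma. In both cases
$$\liminf_{x\to z}\mathsf P(\tau_x<\varepsilon)\ge\liminf_{x\to z}p_\delta(x)\ge p_\delta(z).$$
As $\delta\downarrow0$ the right-hand side increases to $\mathsf P(\sigma^z_U<\varepsilon)=1$. $\square$

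## 4. Continuity of the space derivative

In this section we prove the main theorem and its finite horizon version.

1\. We begin with the comparison of two starting points. It does not use the form of (2.2), so we state it for any real function $W$, measurable processes $R^x$ and finite random times $\tau_x$.

**Lemma 2.** *Let $x\ne y$ range over the pairs in a ball $B=b(z,r)$ with $x-y\in L$. Suppose that*
$$W(x)=\mathsf ER^x_{\tau_x}\quad\text{and}\quad W(y)\ge\mathsf ER^y_{\tau_x}, \tag{4.1}$$
*and that*

*(i) $\tau_x\to0$ in probability as $x\to z$;*

*(ii) almost surely, $\Delta R_s\to0$ as $(s,x,y)\to(0,z,z)$;*

*(iii) $|\Delta R_{\tau_x}|\le Z$ for one integrable random variable $Z$.*

*Then $W$ is flat at $z$ along $L$.*

**Proof.** By (4.1),
$$\Delta W\le\mathsf E\,\Delta R_{\tau_x}.$$
By (i), any sequence of pairs tending to $(z,z)$ has a subsequence along which $\tau_x\to0$ almost surely. Along it the right-hand side tends to $0$ by (ii), (iii) and dominated convergence. Hence $\limsup\Delta W\le0$. Interchanging $x$ and $y$ changes the sign of $\Delta W$, so $\Delta W\to0$. $\square$

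2\. We now state the main theorem. For a ball $B=b(z,r)$, let $\|\cdot\|$ denote the supremum of the absolute value over starting points in $B$, and put
$$m_s=\|e^{-\Lambda_s}\|,\qquad g_s=\sum_{i,j}\|\partial_jG(X_s)\,\partial_iX^j_s\|,\qquad a_s=\sum_{i,j}\|\partial_iX^j_s\|,\qquad A_s=\int_0^sa_u\,du. \tag{4.2}$$
The integrability hypothesis is
$$\mathsf E\sup_{\alpha\in B}N_{\tau_\alpha}<\infty,\qquad N_s:=m_sg_s+\int_0^sm_ua_u\,du+m_s\|G(X_s)\|A_s+\int_0^sm_u\|H(X_u)\|A_u\,du. \tag{4.3}$$
The four summands give exactly the four conditions (4.4)–(4.7) of [4], summed over $i$ and $j$.

**Theorem 3.** *Consider the problem (2.1). Assume that $G$ is $C^1$, that $H$ and $\lambda$ are Lipschitz with constant $K$, and that the flow is continuously differentiable. Let $z\in\partial C$ satisfy (2.3), and let (4.3) hold for some $r>0$. Suppose that either $X$ is strong Feller and $z$ is regular for $D$, or $z$ is regular for $D^\circ$. Then (1.1) holds.*

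*In particular, under (2.6), $V$ is continuously differentiable at $z$ with $\nabla V(z)=\nabla G(z)$, and $V\in C^1(\mathbb R^d)$ if the hypotheses hold at every $z\in\partial C$.*

**Proof.** We apply Lemma 2 with $L=\mathbb R^d$. The time $\tau_x$ is optimal for $x$ and admissible for $y$, which gives (4.1). Lemma 1 gives (i).

The product rule $\Delta(fh)=f(x)\Delta h+h(y)\Delta f$, applied to (2.2), gives
$$\begin{aligned}\Delta R_s={}&e^{-\Lambda^x_s}\Delta[G(X_s)]-\Delta G+\int_0^se^{-\Lambda^x_u}\Delta[H(X_u)]\,du\\&+G(X^y_s)\,\Delta[e^{-\Lambda_s}]+\int_0^sH(X^y_u)\,\Delta[e^{-\Lambda_u}]\,du.\end{aligned} \tag{4.4}$$
The Lipschitz conditions and the inequality $|e^{-p}-e^{-q}|\le(e^{-p}\vee e^{-q})|p-q|$ give
$$|\Delta[H(X_s)]|\le K|\Delta X_s|,\qquad|\Delta[e^{-\Lambda_s}]|\le Km_s\int_0^s|\Delta X_u|\,du. \tag{4.5}$$
With $v=(x-y)/|x-y|$ and $\xi=y+q(x-y)$ we also have
$$\Delta X_s=\int_0^1\partial_vX^\xi_s\,dq,\qquad\Delta[G(X_s)]=\int_0^1\nabla G(X^\xi_s)\cdot\partial_vX^\xi_s\,dq. \tag{4.6}$$

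By (4.6), $|\Delta X_s|\le a_s$ and $|\Delta[G(X_s)]|\le g_s$. Comparing (4.4) with (4.3) term by term, we get $|\Delta R_s|\le\sup_B|\nabla G|+(1\vee K)N_s$. This proves (iii).

Now fix an outcome for which (2.3) and (2.4) hold, and let $(s,x,y)\to(0,z,z)$. Then $X^x_u$, $X^y_u$ and $\Delta X_u$ stay bounded uniformly in $u\le s$. Hence $\Lambda^x_s\to0$, and the last three terms of (4.4) are $O(s)$ by (4.5) and $m_s\le1$. By (4.6), $\Delta[G(X_s)]=\nabla G(z)\cdot v+o(1)$, and the same is true of $\Delta G$. This proves (ii).

Lemma 2 now gives (1.1). The remaining claims follow from paragraph 4 of Section 2. $\square$

If $\lambda$ is constant, the second line of (4.4) vanishes and the last two summands of $N$ can be omitted, as in [4].

3\. The proof uses differentiability and the Lipschitz conditions only in the direction of $x-y$. The finite horizon case is therefore obtained by restricting $L$.

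**Theorem 4.** *Consider the time-space problem with finite horizon. Assume that $G$ is $C^1$, that $H$ and $\lambda$ are Lipschitz in space uniformly in time, and that $Y$ is continuously differentiable. Let $z\in\partial C$ be regular for $D^\circ$ or have time coordinate $T$. Assume (2.3) and (4.3), with $i$ restricted to $2,\dots,d$ in (2.3) and (4.2). Then $W$ is flat at $z$ along $L=\{0\}\times\mathbb R^{d-1}$, so (2.5) holds for $\partial_2V,\dots,\partial_dV$.*

**Proof.** Two points whose difference lies in $L$ have the same remaining horizon, so (4.1) holds. Condition (i) follows from Lemma 1, or from $\tau_{t,x}\le T-t$ if $z$ has time coordinate $T$. Conditions (ii) and (iii) follow from (4.4)–(4.6) as before, now with $v\in L$. $\square$

## 5. Continuity of the time derivative

In this section we consider the time-space case. In Theorems 5 and 6 we take $L=\mathbb R\times\{0\}$.

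1\. We start with the infinite horizon. Since $\partial_tX^{t,x}_s=(1,0,\dots,0)$, restricting (4.2) to $i=1$ gives
$$g_s=\|\partial_tG(X_s)\|,\qquad a_s=1,\qquad A_s=s. \tag{5.1}$$
With these values (4.3) becomes the conditions (5.4)–(5.7) of [4].

**Theorem 5.** *Consider the time-space problem with infinite horizon. Assume that $G$ is $C^1$, that $H$ and $\lambda$ are Lipschitz in time uniformly in space, and that the flow is continuous. Let $z\in\partial C$ be regular for $D^\circ$ and satisfy (2.4), and let (4.3) hold with (5.1). Then $W$ is flat at $z$ along $L$, so (2.5) holds for $\partial_tV$.*

**Proof.** The flow is affine in $t$, and (2.3) is automatic for $i=1$. The proof of Theorem 3 therefore applies with $v\in L$. $\square$

2\. On a finite horizon, two starting times have different sets of admissible stopping times. We remove this difference by stopping the reward process at the horizon. Let $\mathbb L$ be the generator of $Y$ with the killing term $-\lambda$ included. Following [4], put
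$$\tilde H=\partial_tG+\mathbb LG+H,\qquad h^{t,x}_s=e^{-\Lambda^{t,x}_s}\tilde H(X^{t,x}_s).$$

**Theorem 6.** *Consider the time-space problem with finite horizon. Assume that $G$ is $C^{1,2}$, that $\tilde H$ and $\lambda$ are Lipschitz in time with a constant $K$ independent of the space variable, and that the flow is continuous. Let $z=(t_0,x_0)\in\partial C$ be regular for $D^\circ$. Suppose that for some $\varepsilon>0$,*
$$\mathsf E\big[e^{-\Lambda^{t,x}_\tau}G(X^{t,x}_\tau)\big]=G(t,x)+\mathsf E\int_0^\tau e^{-\Lambda^{t,x}_s}(\partial_tG+\mathbb LG)(X^{t,x}_s)\,ds \tag{5.2}$$
*for all $(t,x)\in b(z,\varepsilon)$ and all stopping times $\tau\le T-t$, and that*
$$Z_1:=\sup_{(t,x)\in b(z,\varepsilon)}\ \sup_{(T-t-\varepsilon)^+\le s\le T-t}|h^{t,x}_s|\quad\text{is integrable}. \tag{5.3}$$
*If $\lambda$ depends on time, suppose also that*
$$Z_2:=\sup_{(t,x)\in b(z,\varepsilon)}\int_0^{T-t}|h^{t,x}_s|\,ds\quad\text{is integrable}. \tag{5.4}$$
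*Then $W$ is flat at $z$ along $L$, so (2.5) holds for $\partial_tV$.*

**Proof.** Let $2r=\varepsilon\wedge(T-t_0)$ and $B=b(z,r)$. We apply Lemma 2 to
$$\tilde R^{t,x}_s=\int_0^{s\wedge(T-t)}h^{t,x}_u\,du.$$
By (5.2), $W(t,x)$ is the supremum of $\mathsf E\tilde R^{t,x}_\tau$ over all stopping times, and it is attained at $\tau_{t,x}$. So (4.1) holds, and Lemma 1 gives (i).

Take $(t,x),(t',x)\in B$ with $t<t'$, and omit $x$ from the notation. For $u\le T-t'$,
$$h^{t'}_u-h^t_u=e^{-\Lambda^{t'}_u}\big(\tilde H(X^{t'}_u)-\tilde H(X^t_u)\big)+\big(e^{\Lambda^t_u-\Lambda^{t'}_u}-1\big)h^t_u.$$
Since $|\Lambda^t_u-\Lambda^{t'}_u|\le Ku(t'-t)$, this is at most $(K+cu|h^t_u|)(t'-t)$ in absolute value, where $c=Ke^{KT^2}$. The ranges of integration in $\tilde R^t_s$ and $\tilde R^{t'}_s$ differ by a subinterval of $[T-t',T-t]$, which is empty if $s\le r$. Hence
$$|\Delta\tilde R_s|\le(K+cZ_2)\,s+Z_1\,I(s>r).$$
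The term $cZ_2$ is absent if $\lambda$ does not depend on time. This bound gives (ii), and it gives (iii) because $\tau_{t,x}\le T$. $\square$

3\. Lemma 2 asks for smoothness of the reward only at small times. A kink of $G$ away from the boundary therefore needs no special treatment.

**Example 7 (Both derivatives in the American put).** Let $\beta$ be a standard Brownian motion, let $\kappa,\rho,\sigma>0$, and consider
$$V(t,x)=\sup_{0\le\tau\le T-t}\mathsf E\Big[e^{-\rho\tau}\big(\kappa-xe^{\sigma\beta_\tau+(\rho-\sigma^2/2)\tau}\big)^+\Big],\qquad G(x)=(\kappa-x)^+,$$
for $x>0$. We use the following standard facts [10, Section 25.2], which do not depend on smooth fit. The problem is well posed and satisfies (2.6). For $t<T$ the stopping set is $\{x\le b(t)\}$, where $b$ is increasing and $0<b<\kappa$.

Put $\theta=T-t$ and $M^t_s=\exp(\sigma\sqrt\theta\,\beta_s-\sigma^2\theta s/2)$. By Brownian scaling,
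$$W(t,x)=\sup_{0\le\tau\le1}\mathsf ER^{t,x}_\tau,\qquad R^{t,x}_s:=\big(\kappa e^{-\rho\theta s}-xM^t_s\big)^+-(\kappa-x)^+.$$
The supremum is attained at $\tau_{t,x}=1\wedge\inf\{s\in[0,1)\mid xe^{\rho\theta s}M^t_s\le b(t+\theta s)\}$. Thus (4.1) holds with $L=\mathbb R^2$.

Fix $z=(t_0,x_0)\in\partial C$ with $t_0<T$, so that $x_0\le b(t_0)<\kappa$. Take a ball $B$ around $z$ whose closure lies in $\{t<T,\ 0<x<\kappa\}$. We check the conditions of Lemma 2.

(i) By the law of the iterated logarithm, there are almost surely arbitrarily small $s>0$ with $e^{\rho(T-t_0)s}M^{t_0}_s<1$. For such an $s$ and all $(t,x)$ close enough to $z$,
$$xe^{\rho\theta s}M^t_s<x_0\le b(t_0)\le b(t+\theta s).$$
Hence $\tau_{t,x}\to0$ almost surely.

(ii) For $(s,t,x)$ near $(0,z)$ both positive parts can be dropped. The gradient of $R^{t,x}_s$ in $(t,x)$ is then continuous in $(s,t,x)$ and vanishes at $s=0$.

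(iii) The map $p\mapsto p^+$ is 1-Lipschitz, and $\theta$ is bounded away from $0$ on $B$. So for $s\le1$ the Lipschitz constant of $R_s$ on $B$ is at most $c\exp(c\max_{u\le1}|\beta_u|)$ for a constant $c$. This bound is integrable.

Hence (1.1) holds at $z$. It follows that $V$ is $C^1$ on $[0,T)\times(0,\infty)$, with $\partial_tV=0$ and $\partial_xV=-1$ on the boundary. $\square$

**Remark 8.** Condition (5.4) is not listed in [4, Theorem 15]. The following example, which is not used elsewhere, shows that it cannot simply be omitted.

Let $T=3$ and $G=0$. Let $Y$ have coordinates $(c,y,n,a)\in\mathbb R^4$, where $y$ is constant and $c$ and $a$ grow at unit speed. At the jump times $S_1<S_2<\dots$ of a unit rate Poisson process, $n$ increases by one and $a$ is reset to $0$. This flow is continuous. Put $\lambda=(t-c)^2/(1+(t-c)^2)$, which is Lipschitz and constant along paths.

Choose smooth functions with values in $[0,1]$ as follows: $\chi$ is positive exactly on $(0,1)$; $\varphi$ is supported in $(-\frac12,\frac12)$ with $\varphi(0)=1$; and $\psi_1,\psi_2,\dots$ have disjoint supports with $\psi_k(1/k)=1$. Put $t_k=1-1/k$ and $\delta_k=\mathsf E\chi(t_k+S_k)$. Then $0<\delta_k<1$ and $\delta_k\to0$.

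Choose smooth $f_k$ supported in $[0,1]$, with $f_k\le0$ on $[0,\frac12]$, $f_k\ge0$ on $[\frac12,1]$ and $\int f_k=1$. Its Laplace transform satisfies $\hat f_k(\lambda)\le1$. By adding a large multiple of a nonzero function with the same sign pattern and integral zero, we arrange that $\hat f_k(\lambda)\le0$ whenever $|t-c|\ge\delta_k$. Define
$$H=\sum_{k\ge1}\psi_k(y)\,\varphi(n-k)\,\chi(c-a)\,e^af_k(a).$$
This function is smooth, independent of $t$, and bounded for each fixed $y$.

The value is zero unless $\psi_k(y)\varphi(n+j-k)>0$ for a (necessarily unique) pair $k\ge1$, $j\ge0$. In that case reward accrues only between $S_j$ and $S_{j+1}$, where $S_0=0$. The cost comes before the gain, so it is optimal either to skip this period or to continue through it. Hence the problem is well posed, and $V$ equals $\psi_k(y)\varphi(n+j-k)$ times
$$\chi(c-a)\,e^a\Big(\int_0^{T-t}e^{-\lambda s}f_k(a+s)\,ds\Big)^+\ \text{ if }j=0,\qquad\hat f_k(\lambda)^+\,\mathsf E\big[e^{-\lambda S_j}\chi(c+S_j)\big]\ \text{ if }j\ge1.$$
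The horizon does not enter the second formula, because $\hat f_k(\lambda)>0$ and $\chi(c+S_j)>0$ force $t+S_j<2$. On bounded sets $j\to\infty$ as $k\to\infty$, so these expressions tend to $0$ uniformly there. Thus (2.6) holds.

Let $z=(1,1,0,0,0)$. The process started at $z$ immediately enters the open set $\{c>1,\ n<\frac12\}\subseteq D$, so $z$ is regular for $D^\circ$. Identity (5.2) is trivial, and $Z_1=0$ for small $\varepsilon$ because $H=0$ when $c>2$. However,
$$V(t_k,t_k,1/k,0,0)=\delta_k\quad\text{and}\quad V(t_k+\delta_k,t_k,1/k,0,0)=0.$$
The mean value theorem, applied in $t$ up to the first zero of $V$, gives points of $C$ that tend to $z$ and at which $\partial_tV\le-1$. So $z\in\partial C$, and $\partial_tV$ does not tend to $\partial_tG(z)=0$.
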